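\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\mc}{\mathcal}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ess}{\mathrm{ess}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title[Sharp spectral mapping]{A sharp spectral mapping theorem for Ornstein-Uhlenbeck operators with non-decaying potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the semigroup generated by $\Delta+Bx\cdot\nabla+V$ on $L^2(\R^d)$ satisfies the spectral mapping theorem for every bounded potential $V$ if and only if $e^{tB}$ converges as $t\to\infty$ or as $t\to-\infty$. For such drifts, spectral mapping holds on all $L^p(\R^d)$, $1\le p<\infty$, as soon as $\Re V$ is bounded above and $\Im V$ grows at most like $|Bx|$. For the standard drift this growth rate is optimal. The proof is based on kernel bounds and a change of the time variable along the flow of the drift.
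\end{abstract}

\maketitle

\section{Introduction}
\noindent Let $d\ge1$, let $B$ be a real $d\times d$ matrix, and let $V:\R^d\to\C$ be measurable. This paper is concerned with the perturbed Ornstein-Uhlenbeck operator
\[ \mc L_Vu(x):=\Delta u(x)+Bx\cdot\nabla u(x)+V(x)u(x) \]
on Lebesgue spaces without weight. Any positive definite diffusion matrix can be brought to this form by a linear change of variables. Such operators appear, for instance, when a parabolic equation is linearized at a self-similar or a rotating solution.

To decide on stability, one would like to read off the spectrum of the semigroup $S(t)$ from that of its generator $L$, that is, to know that
\begin{equation}\label{eq:smt}
\sigma(S(t))\setminus\{0\}=e^{t\sigma(L)}\qquad\text{for all }t>0.
\end{equation}
The unbounded drift destroys eventual norm continuity, so the usual criterion for \eqref{eq:smt} is not available. Donninger and Sch\"orkhuber \cite{DS} proved \eqref{eq:smt} on $L^2(\R^d)$ for $B=-2I$ and radial potentials with $|V(r)|\lesssim\langle r\rangle^{-2}$ and $|V'(r)|\lesssim\langle r\rangle^{-3}$. We show that symmetry, decay, regularity, and the Hilbert space structure are all unnecessary, and we determine the admissible drifts.

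We call $B$ \emph{convergent} if $e^{tB}$ has a limit as $t\to\infty$ or as $t\to-\infty$. Equivalently, $\ker B^2=\ker B$ and the nonzero eigenvalues of $B$ lie either all in the open left or all in the open right half-plane.

\begin{theorem}[Spectral mapping for convergent drifts]\label{thm:main}
Let $B$ be convergent and $1\le p<\infty$. Suppose that $V\in L^p_{\mathrm{loc}}(\R^d)$ satisfies
\begin{equation}\label{eq:V}
\Re V(x)\le M,\qquad |\Im V(x)|\le M\big(1+|Bx|+|\Re V(x)|\big)
\end{equation}
almost everywhere for some $M>0$. Then $\mc L_V$ with domain $C_c^\infty(\R^d)$ is closable in $L^p(\R^d)$, its closure $L$ generates a strongly continuous semigroup $\{S(t):t\ge0\}$, and \eqref{eq:smt} holds.
\end{theorem}

\subsection{Remarks}
Condition \eqref{eq:V} holds for every bounded potential and for every real potential that is bounded above. In the setting of \cite{DS}, the generator defined there extends $L$ and therefore equals $L$.

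If $B$ is invertible, the proof also yields the shape of the spectrum. We write $\omega_\ess\in[-\infty,\infty)$ for the essential growth bound of $S$.

\begin{theorem}\label{thm:shape}
In the situation of Theorem \ref{thm:main}, let $B$ be invertible. Then $\sigma(L)$ contains the half-plane $\{\Re z\le\omega_\ess\}$. For each $\gamma>\omega_\ess$, the set $\sigma(L)\cap\{\Re z\ge\gamma\}$ consists of finitely many eigenvalues of finite algebraic multiplicity.
\end{theorem}

The hypothesis on the drift cannot be weakened.

\begin{theorem}\label{thm:drift}
If $B$ is not convergent, then there is a bounded real potential $V$ for which \eqref{eq:smt} fails on $L^2(\R^d)$. Hence \eqref{eq:smt} holds on $L^2(\R^d)$ for all $V\in L^\infty(\R^d)$ if and only if $B$ is convergent.
\end{theorem}

For the drift of \cite{DS}, linear growth of $\Im V$ is the exact threshold. Beyond it, not even the growth bound of $S$ agrees with the spectral bound of $L$.

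\begin{theorem}\label{thm:growth}
Let $B=-2I$ and let $\Theta:[0,\infty)\to[0,\infty)$ be nondecreasing with $\limsup_{r\to\infty}\Theta(r)/r=\infty$. There is a smooth radial $V$ with $0\le\Re V\le1$ and $|\Im V(x)|\le\Theta(|x|)$ such that, on each $L^p(\R^d)$ with $1\le p<\infty$,
\[ \|S(t)\|=e^{(1+2d/p)t},\qquad \sigma(L)\subset\{\Re z\le\max(1,2d/p)\}. \]
\end{theorem}

We prove Theorem \ref{thm:drift} only for $p=2$ and Theorem \ref{thm:growth} only for the standard drift.

\subsection{Further discussion and related work}
For $V=0$ the spectrum was computed by Metafune \cite{Met} for large classes of drifts and by Fornaro, Metafune, Pallara, and Schnaubelt \cite{FMPS} in general: it is the sum of $(-\infty,0]$ and the spectrum of $Bx\cdot\nabla$. For a planar rotation this gives $(-\infty,0]+\I\Z$, so that \eqref{eq:smt} fails already without potential. If $B$ has no imaginary eigenvalues, the free spectrum is the half-plane $\{\Re z\le-\tr B/p\}$.

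If $V$ is bounded and vanishes at infinity, Duhamel's formula shows that $S(t)$ is a compact perturbation of the free semigroup. Whenever the free spectrum is a half-plane, \eqref{eq:smt} can then be obtained by standard Fredholm arguments, and we regard this extension of \cite{DS} as known. Decaying perturbations are also the ones that occur in recent work on self-similar blowup, see e.g.\ \cite{GKS,LZ}. Without decay the perturbation is not compact and moves the essential spectrum in a way that cannot be computed explicitly. The perturbation theory of \cite{BNP} is discussed in \cite[Appendix A]{DS}, where no way to apply it to the present operators is found. We are not aware of an earlier proof of \eqref{eq:smt} for general bounded potentials, even if $B=-2I$ and $p=2$.

Several ideas in the proof have a history. The abstract Lemma \ref{lem:abstract} belongs to the theory of Blake \cite{Bla} and Nagel and Poland \cite{NP}. The change of the time variable is modeled on the spectral mapping theorem for evolution semigroups \cite{LM,CL}, where there is no diffusion along the flow. Polynomial weights were used to shift the essential spectrum by Gallay and Wayne \cite{GW}, and a comparison with a weighted space also underlies \cite{GKS}. Theorem \ref{thm:growth} uses the mechanism of Zabczyk's example \cite{Zab}. Theorem \ref{thm:drift} may be seen as a parabolic counterpart of Renardy's example \cite{Ren}: for a saddle drift, spectral mapping holds for $V=0$ and is destroyed by a bounded real potential.

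\subsection{Notation}
By $\|\cdot\|$ we denote the norm of the space $L^p$ under consideration and the associated operator norm, and $(\cdot|\cdot)$ is the inner product of $L^2$. Functions, in particular indicator functions $1_F$, are identified with multiplication operators. We set $\langle x\rangle=(1+|x|^2)^{1/2}$ and use $\lesssim$ and $\simeq$ in the usual way. The resolvent set of $A$ is $\rho(A)$.

We use the following facts on a strongly continuous semigroup $T$ with generator $A$, see \cite[IV.3.6, IV.3.7, IV.2.11]{EN}.
\begin{enumerate}
\item[(S1)] One has $e^{t\sigma(A)}\subset\sigma(T(t))$, and spectral mapping holds for the point spectrum and for the residual spectrum.
\item[(S2)] If $\gamma>\omega_\ess(T)$, then $\sigma(A)\cap\{\Re z\ge\gamma\}$ is finite and its spectral projection has finite rank.
\end{enumerate}

\section{Preliminaries}

\subsection{Generation of the semigroup}
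For the moment $B$ is arbitrary. Let $g_t$ be the centered Gaussian density with covariance $2\int_0^te^{sB}e^{sB^T}ds$. The free semigroup
\[ S_0(t)f(x)=\int_{\R^d}g_t(y-e^{tB}x)f(y)\,dy \]
is strongly continuous on $L^p$, $1\le p<\infty$, and its generator $L_0$ extends $\mc L_0|_{C_c^\infty}$, see \cite{Met}. We shall use repeatedly that, by Young's inequality, a kernel bounded by $\phi(y-e^{tB}x)$ defines an operator of norm at most $e^{-t\tr B/p}\|\phi\|_{L^1}$ on $L^p$.

\begin{lemma}\label{lem:gen}
Let $1\le p<\infty$, $V\in L^p_{\mathrm{loc}}$, and $\Re V\le M$ with $M\ge0$. The closure $L$ of $\mc L_V|_{C_c^\infty}$ generates a strongly continuous semigroup $S$ with $|S(t)f|\le e^{Mt}S_0(t)|f|$. It is the strong limit of the semigroups with potentials $V_n=V1_{\{|V|\le n\}}$.
\end{lemma}

\begin{proof}
Let $\lambda>0$ and let $u\in L^{p'}$ annihilate $(\lambda-\mc L_V)C_c^\infty$. Then
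\[ \Delta u=\operatorname{div}(uBx)+(\lambda-V)u. \]
The right-hand side lies in $W^{-1,q}_{\mathrm{loc}}$ for $q>1$ close to $1$. Hence $u\in W^{1,q}_{\mathrm{loc}}$ and $\Delta u\in L^1_{\mathrm{loc}}$. Kato's inequality \cite{Kat} gives
\[ \Delta|u|\ge\operatorname{div}(|u|Bx)+(\lambda-M)|u|. \]
By a cutoff argument we may test this with $\phi=\langle x\rangle^{-d-1}$. Since $|\mc L_0\phi|\lesssim\phi$, we find $u=0$ if $\lambda$ is large. Thus $(\lambda-\mc L_V)C_c^\infty$ is dense.

By the Trotter product formula, the semigroups generated by $L_0+V_n$ satisfy the stated bound. Moreover, $(L_0+V_n)f\to\mc L_Vf$ for $f\in C_c^\infty$. The assertion follows from the Trotter-Kato Theorem \cite[III.4.9]{EN}.
\end{proof}

For $p=2$ the lemma applies to the formal adjoint as well. Therefore $L^*$ is the closure of the formal adjoint and $\mc D(L)=\{u\in L^2:\mc L_Vu\in L^2\}$.

\subsection{Kernel bounds}
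By Lemma \ref{lem:gen}, $S(t)$ has an integral kernel with
\begin{equation}\label{eq:K1}
|K_t(x,y)|\le e^{Mt}g_t(y-e^{tB}x).
\end{equation}
For $t\le T$, the kernel $|y-e^{tB}x||K_t(x,y)|$ thus defines an operator of norm at most $C_T$, and consequently
\begin{equation}\label{eq:off}
\|1_FS(t)1_{F'}\|\le C_T\dist(e^{tB}F,F')^{-1}.
\end{equation}
Furthermore,
\begin{equation}\label{eq:cpt}
S(t)1_F\text{ and }1_FS(t)\text{ are compact if $t>0$ and $F$ is bounded.}
\end{equation}
Indeed, by \eqref{eq:off} these operators are norm limits of products of three operators $1_{F'}S(t/3)1_{F''}$ with bounded sets $F',F''$. The three kernels are bounded, so such a product factors through a Hilbert-Schmidt operator on $L^2$.

The next lemma is the only place where the bound on $\Im V$ enters.

\begin{lemma}\label{lem:K2}
If \eqref{eq:V} holds, there are $C,c>0$ such that for $0<h\le1$,
\begin{equation}\label{eq:K2}
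|K_{3+h}(x,y)-K_3(x,y)|\le C(h\langle By\rangle)^{\frac14}\sum_{t\in\{3,3+h\}}e^{-c|y-e^{tB}x|^2}.
\end{equation}
\end{lemma}

\begin{proof}
The truncations $V_n$ satisfy \eqref{eq:V}, and kernel bounds pass to strong limits. It therefore suffices to treat bounded $V$ and $p=2$, with constants depending only on $B$ and $M$. In view of \eqref{eq:K1}, the validity of \eqref{eq:K2} is not affected by subtracting a constant from $V$. So we may assume
\[ U:=\tfrac12\tr B-\Re V\ge1,\qquad |V|\lesssim U+|Bx|. \]
Set $\|u\|_*^2:=\|\nabla u\|^2+\|U^{1/2}u\|^2$. Integration by parts gives
\[ -\Re(Lu|u)=\|u\|_*^2,\qquad |(Lu|v)|\lesssim\|u\|_*\big(\|v\|_*+\|\langle Bx\rangle v\|\big) \]
for $v\in H^1$ and $u\in C_c^\infty$, and hence for $u\in\mc D(L)$. In particular, $S$ is contractive.

Let $f\in C_c^\infty$ and $u(t)=S(t)f$. Then $\int_0^\infty\|u(t)\|_*^2dt\le\frac12\|f\|^2$, and \eqref{eq:K1} implies $\|\langle Bx\rangle u(t)\|\lesssim\|\langle Bx\rangle f\|$ for $t\le1$. By contractivity, for $0\le t\le 1$,
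\[ \|u(1+h)-u(1)\|^2\le\|u(t+h)-u(t)\|^2\le2\Re\big(u(t)-u(t+h)\big|u(t)\big). \]
Integration in $t$ and Cauchy-Schwarz yield
\[ \|u(1+h)-u(1)\|^2\le2\int_0^h\!\!\int_0^1|(Lu(t+r)|u(t))|\,dt\,dr\lesssim h\|f\|\|\langle Bx\rangle f\|. \]
This extends to all $f$ with $\langle Bx\rangle f\in L^2$.

If $f$ is supported in $\{\langle By\rangle\le R\}$, then \eqref{eq:K1} gives $\|S(1)f\|\lesssim\|f\|_{L^1}$ and $\|\langle Bx\rangle S(1)f\|\lesssim R\|f\|_{L^1}$. Also, $S(1)$ maps $L^2$ to $L^\infty$. From
\[ S(3+h)-S(3)=S(1)[S(1+h)-S(1)]S(1) \]
we obtain $|K_{3+h}(x,y)-K_3(x,y)|\lesssim(h\langle By\rangle)^{1/2}$. The geometric mean of this bound and the one given by \eqref{eq:K1} is \eqref{eq:K2}.
\end{proof}

\begin{definition}
Let $1\le p\le\infty$. A semigroup on $L^p(\R^d)$ is called \emph{$B$-regular} if it has kernels satisfying \eqref{eq:K1} and \eqref{eq:K2} for some constants $M\in\R$ and $C,c>0$, and if it is strongly continuous ($p<\infty$) or the adjoint of a strongly continuous semigroup on $L^1$ ($p=\infty$).
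\end{definition}

For $p=\infty$, generators and integrals are understood in the weak$^*$ sense, and abstract results are applied to the semigroup on $L^1$. If $S$ is $B$-regular, so is $e^{-\lambda t}S(t)$ for $\lambda\in\C$. If moreover $p<\infty$, the Banach space adjoint of $S$ is $(-B)$-regular on $L^{p'}$. This follows because the transposed free kernel is $e^{-t\tr B}$ times the free kernel for $-B$, and because $\langle By\rangle\lesssim\langle Bx\rangle\langle y-e^{tB}x\rangle$ for $3\le t\le4$.

Passing to the adjoint changes neither the spectra nor $\omega_\ess$. Thus, \emph{until the end of Section \ref{sec:proof}, $S$ is a $B$-regular semigroup on $L^p$, $1\le p\le\infty$, with generator $L$, and $e^{tB}$ converges as $t\to+\infty$.}

\subsection{The growth bound at infinity}
The flow $e^{tB}$ decays exponentially on the range of $B$. Hence
\[ |x|_B:=\Big(\int_0^\infty|Be^{tB}x|^2dt\Big)^{\frac12}\simeq|Bx| \]
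is a seminorm. Since $\partial_t|e^{tB}x|_B^2=-|Be^{tB}x|^2$, there are $c_0,c_1>0$ with
\begin{equation}\label{eq:flow}
e^{-c_1t}|x|_B\le|e^{tB}x|_B\le e^{-c_0t}|x|_B,\qquad t\ge0.
\end{equation}
We define
\[ n_R(t):=\|S(t)1_{\{|x|_B\ge R\}}\|,\qquad n(t):=\lim_{R\to\infty}n_R(t). \]
By \eqref{eq:off}, $n_R(t+s)\le n_{R/2}(t)n_R(s)+O(R^{-1})$. So $n$ is submultiplicative and locally bounded, and the limit
\[ \omega_\infty:=\lim_{t\to\infty}t^{-1}\log n(t)\in[-\infty,\infty) \]
exists. If $B=0$, then $\omega_\infty=-\infty$.

For $N\ge0$ let $w(x):=(1+|x|_B)^{-N}$ and $S^{(N)}(t):=wS(t)w^{-1}$. With $\xi=y-e^{tB}x$, Eq.~\eqref{eq:flow} gives
\[ \frac{w(x)}{w(y)}\lesssim\langle\xi\rangle^N,\qquad
\Big|\frac{w(x)}{w(y)}-1\Big|\lesssim(t+|\xi|)\langle\xi\rangle^N. \]
Therefore $S^{(N)}(t)$ is bounded and $\|S^{(N)}(t)-S(t)\|\to0$ as $t\to0$. So $S^{(N)}$ is a semigroup with the same continuity property as $S$. We denote its generator by $L^{(N)}$, define $n^{(N)}$ in analogy with $n$, and set $\omega_\infty^{(N)}:=\limsup_{t\to\infty} t^{-1}\log n^{(N)}(t)$.

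If $|y|_B\ge R\ge1$ and $|\xi|_B\le R/2$, then $1+|y|_B\le4e^{-c_0t}|x|_B$. The contribution of $|\xi|_B>R/2$ vanishes as $R\to\infty$. Hence
\begin{equation}\label{eq:nN}
n^{(N)}(t)\le4^Ne^{(M_1-c_0N)t},\qquad M_1:=M-\tr B/p.
\end{equation}

\begin{lemma}\label{lem:right}
Let $N\ge0$ and $\gamma>\omega_\infty^{(N)}$.
\begin{enumerate}
\item[(a)] The set $\sigma(L^{(N)})\cap\{\Re z\ge\gamma\}$ is bounded.
\item[(b)] If $t>0$, $\mu\in\sigma(S^{(N)}(t))$, and $|\mu|\ge e^{\gamma t}$, then $\mu\in e^{t\sigma(L^{(N)})}$.
\item[(c)] If $B$ is invertible, then $\omega_\ess(S^{(N)})\le\omega_\infty^{(N)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\ge3$ and fixed $R$, Eq.~\eqref{eq:K2} shows that
\[ \|[S^{(N)}(t+h)-S^{(N)}(t)]1_{\{|x|_B<R\}}\|\to0\qquad(h\to0+). \]
Thus $\limsup_{h\to0+}\|S^{(N)}(t+h)-S^{(N)}(t)\|\lesssim n^{(N)}(t)$, and (a), (b) follow from Lemma \ref{lem:abstract}. If $B$ is invertible, then $\{|x|_B<R\}$ is bounded. By \eqref{eq:cpt}, the essential norm of $S^{(N)}(t)$ is then at most $n^{(N)}(t)$.
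\end{proof}

Lemma \ref{lem:right} describes the spectrum to the right of $\omega_\infty$. The heart of the paper is the following estimate, which takes care of the other side.

\begin{theorem}\label{thm:key}
Suppose that $\lambda\in\rho(L)\cap\rho(L^{(N)})$ for some $N\ge 0$ with $M_1-c_0N<\Re\lambda$. Then $\omega_\infty\le\Re\lambda$.
\end{theorem}

\subsection{Reduction of Theorems \ref{thm:main} and \ref{thm:shape} to Theorem \ref{thm:key}}

\begin{lemma}
Theorems \ref{thm:main} and \ref{thm:shape} follow from Theorem \ref{thm:key}.
\end{lemma}

\begin{proof}
Let $t>0$, $0\ne\mu\in\sigma(S(t))$, and $a:=t^{-1}\log|\mu|$. By (S1) we only have to show $\mu\in e^{t\sigma(L)}$. For $a>\omega_\infty$ this is Lemma \ref{lem:right}(b) with $N=0$.

Let $a\le\omega_\infty$ and choose $N$ with $M_1-c_0N<a-1$. By \eqref{eq:nN} and Lemma \ref{lem:right}(a), there is a $b>0$ such that $\rho(L^{(N)})$ contains all $\lambda$ with $\Re\lambda\ge a-1$ and $|\Im\lambda|\ge b$. By Theorem \ref{thm:key}, those with $\Re\lambda<\omega_\infty$ lie in $\sigma(L)$. Since $\sigma(L)$ is closed, it contains $a+\I\omega$ for all $|\omega|\ge b$, and one of these points solves $e^{t\lambda}=\mu$. This proves Theorem \ref{thm:main}.

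Now let $B$ be invertible and $\lambda\in\rho(L)$, and choose $N$ with $M_1-c_0N<\Re\lambda$. By Lemma \ref{lem:right}(c) and (S2), $\lambda-L^{(N)}$ is Fredholm of index zero. Its range is closed, and weak$^*$ closed if $p=\infty$. Since $L^{(N)}w=wL$ on $\mc D(L)$, the range contains $wL^p$, which is dense in the respective topology. Hence $\lambda\in\rho(L^{(N)})$, and Theorem \ref{thm:key} gives $\Re\lambda\ge\omega_\infty$. We conclude that $\{\Re z\le\omega_\infty\}\subset\sigma(L)$. By Lemma \ref{lem:right}(c) and (S2), $\omega_\infty=\omega_\ess$, and Theorem \ref{thm:shape} follows.
\end{proof}

\section{A nontechnical outline of the main estimate}
\noindent This section only serves as a guide to the next one. Take data $f$ supported where $|x|_B\simeq R\gg1$. The solution $u(t)=S(t)f$ travels outwards and reaches a point $x$ at a time close to some $\tau(x)$. Without diffusion, each function
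\[ v_s(x)=u(s+\tau(x),x) \]
would solve $Lv_s=0$. A bound for the single operator $L^{-1}$ would then control the whole evolution. Two difficulties arise.

First, diffusion produces errors of size $|\nabla\tau||\partial_tu|$. By \eqref{eq:K2}, the relevant time frequencies of $u$ are $O(R)$, whereas $|\nabla\tau|\lesssim R^{-1}e^{-c_0\tau}$. The powers of $R$ cancel exactly, which explains why linear growth of $\Im V$ is critical. The error is not small, but the factor $e^{-c_0\tau}$ makes it grow more slowly than $u$.

Second, $v_s$ has to be cut off at a late time, and this creates an error as large as the quantity we wish to estimate. The assumption $\lambda\in\rho(L^{(N)})$ ensures that the resolvent does not carry this error back against the flow.

\section{Proof of the main estimate}\label{sec:proof}
\noindent We may assume $B\ne0$ and, after replacing $S(t)$ by $e^{-\lambda t}S(t)$, that $\lambda=0$. Set $G:=(-L)^{-1}$. From $wG=(-L^{(N)})^{-1}w$ and \eqref{eq:nN} we get
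\begin{equation}\label{eq:G}
\|wGf\|\lesssim\|wf\|,\qquad\lim_{t\to\infty}n^{(N)}(t)=0.
\end{equation}
We shall also use the identity
\begin{equation}\label{eq:Gid}
G=\int_0^tS(r)\,dr+GS(t).
\end{equation}

\subsection{The time function}
For $R\ge1$ define $\tau(x)=\tau_R(x)$ by $|e^{\tau(x)B}x|_B=R$, with $\tau=-\infty$ on $\ker B$. Then $\tau(e^{tB}x)=\tau(x)-t$.

\begin{lemma}\label{lem:tau}
The function $q:=\max(1,e^{c_0\tau})$ has Lipschitz constant $O(R^{-1})$. For fixed real $a<b$, the sets $\{\tau\le a\}$ and $\{\tau\ge b\}$ have distance at least $c_{a,b}R$, where $c_{a,b}>0$.
\end{lemma}

\begin{proof}
At $t=\tau(x)\ge0$, Eq.~\eqref{eq:flow} gives $\partial_t|e^{tB}x|_B\le-c_0R$ and $|\nabla_x|e^{tB}x|_B|\lesssim e^{-c_0t}$. By implicit differentiation, $|\nabla\tau|\lesssim R^{-1}e^{-c_0\tau}$ on $\{\tau\ge0\}$, which is the first claim. For the second, note that $|e^{aB}x|_B\le R$ if $\tau(x)\le a$, while $|e^{aB}x|_B\ge e^{c_0(b-a)}R$ if $\tau(x)\ge b$.
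\end{proof}

\subsection{Causality of the resolvent}

\begin{lemma}\label{lem:causal}
For fixed $a\ge0$ we have $\|1_{\{\tau\le a\}}G1_{\{\tau\ge a+1\}}\|\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Insert \eqref{eq:Gid}. The set $\{\tau\le a\}$ is invariant under $e^{rB}$ for $r\ge0$. By \eqref{eq:off} and Lemma \ref{lem:tau}, the integral therefore contributes $O(R^{-1})$ for fixed $t$. We have $w^{-1}\le C_aR^N$ on $\{\tau\le a\}$, whereas $|x|_B\ge R$ and $w\le R^{-N}$ on $\{\tau\ge a+1\}$. By \eqref{eq:G}, the term $GS(t)$ contributes at most $C_a\|S^{(N)}(t)1_{\{|x|_B\ge R\}}\|$. Let first $R\to\infty$ and then $t\to\infty$.
\end{proof}

\subsection{A recursive inequality}
Fix an integer $\ell\ge c_0^{-1}\log2$, so that $0\le\tau\le\ell$ on $A_R:=\{R\le|x|_B<2R\}$, and put $k:=\ell+4$.

\begin{proposition}\label{prop:rec}
There is a $C>0$ such that
\[ n(T)\le C\delta^{\frac14}n(T-3)+C\delta^{-1}\sum_{j=0}^{T+k+3}e^{-c_0j}n(j) \]
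for all integers $T\ge k+3$ and all $\delta\in(0,1]$.
\end{proposition}

\begin{proof}
Implicit constants are independent of $T$, $\delta$, and $R$. By $o(1)$ we denote quantities that tend to zero as $R\to\infty$ for fixed $T$ and $\delta$, uniformly in the normalized function $f$ below.

\emph{Step 1: Reduction to $A_R$.}
Let $\|f\|=1$ with $f$ supported in $\{|x|_B\ge R\}$, and set $f_j=1_{A_{2^jR}}f$ for $j\ge0$. Each point lies in at most three of the sets
\[ F_j=\{2^{j-1}R\le|e^{TB}x|_B<2^{j+2}R\}, \]
and $\|(1-1_{F_j})S(T)f_j\|\le C_T(2^jR)^{-1}$ by \eqref{eq:off}. Summation over $j$ gives
\[ n(T)\le3\limsup_{R\to\infty}\|S(T)1_{A_R}\|. \]
From now on, $f$ is supported in $A_R$, $\|f\|=1$, and $R\ge2$.

\emph{Step 2: Smoothing in time.}
Fix $\phi\in C_c^\infty(0,1)$ with integral one. Set $h:=\delta/R$ and
\[ u(t):=\int_0^1\phi(r)S(t+hr)f\,dr. \]
Then $u:(0,\infty)\to L^p$ is smooth, $u(t+r)=S(r)u(t)$, and
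\begin{equation}\label{eq:u}
\|u(t)\|+h\|\partial_tu(t)\|\lesssim n_R(\lfloor t\rfloor).
\end{equation}
For $t>1$ we use the representative $u(t,x)=\int K_1(x,y)u(t-1,y)dy$, which is smooth in $t$ for each $x$. By \eqref{eq:K2}, $\|S(3)f-u(3)\|\lesssim\delta^{1/4}$. By \eqref{eq:off}, the restriction of $S(3)f-u(3)$ to $\{|x|_B<R/2\}$ is $o(1)$. Therefore
\begin{equation}\label{eq:smooth}
\|S(T)f-u(T)\|\lesssim\delta^{\frac14}n(T-3)+o(1).
\end{equation}

\emph{Step 3: Change of the time variable.}
Let $\chi$ be the piecewise linear function that equals $1$ on $[k+1,T+k+1]$, vanishes outside $(k,T+k+2)$, and is linear on the two remaining intervals. For $s\in I:=[-\ell-1,1]$ define
\[ \Phi_s(\vartheta,y):=\chi(\vartheta)u(s+\vartheta,y),\qquad v_s(x):=\Phi_s(\tau(x),x), \]
where $\Phi_s=0$ for $-\infty\le\vartheta\le k$. Only times $s+\vartheta\in[3,T+k+3]$ occur in $\Phi_s$. We write $\|\cdot\|_I$ for the norm of $L^p(I\times\R^d)$ in the variables $(s,x)$.

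Fix $0<r\le1$. By continuity in $t$, for almost every $x$ the identity $u(t+r,x)=\int K_r(x,y)u(t,y)dy$ holds for all $t>1$. Hence
\[ \int K_r(x,y)\Phi_s(\tau(e^{rB}x),y)\,dy=\chi(\tau(x)-r)\,u(s+\tau(x),x). \]
It follows that $v_s-S(r)v_s=a_s+e_s$, where
\begin{align*}
a_s(x)&=[\chi(\tau(x))-\chi(\tau(x)-r)]\,u(s+\tau(x),x),\\
e_s(x)&=\int K_r(x,y)\big[\Phi_s(\tau(e^{rB}x),y)-\Phi_s(\tau(y),y)\big]dy.
\end{align*}
We split $a=a'+a''$ with $a'$ supported in $\{k\le\tau\le k+2\}$ and $a''$ supported in $\{T+k+1\le\tau\le T+k+3\}$. The substitution $t=s+\tau(x)$ and \eqref{eq:u} give
\begin{equation}\label{eq:a}
\|a'\|_I\lesssim1,\qquad\|a''\|_I\le C_T.
\end{equation}

\emph{Step 4: The diffusion error.}
Set
\[ H(y):=\big\|e^{-c_0t}\big(|u(t,y)|+|\partial_tu(t,y)|\big)\big\|_{L^p_t(3,T+k+3)}. \]
Then $\|\partial_\vartheta\Phi_s(\vartheta,y)\|_{L^p_s(I)}\lesssim e^{c_0\vartheta}H(y)$, and the left-hand side vanishes for $\vartheta\le0$. We integrate in $\vartheta$ and apply Minkowski's inequality and Lemma \ref{lem:tau} to obtain
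\begin{align*}
\|e_s(x)\|_{L^p_s(I)}&\lesssim\int|K_r(x,y)|\,|q(y)-q(e^{rB}x)|\,H(y)\,dy\\
&\lesssim R^{-1}\int|K_r(x,y)|\,|y-e^{rB}x|\,H(y)\,dy.
\end{align*}
Since $Rh=\delta$, Eqs.~\eqref{eq:K1} and \eqref{eq:u} yield, uniformly in $r$,
\begin{equation}\label{eq:e}
\|e\|_I\lesssim R^{-1}\|H\|\lesssim\delta^{-1}\sum_{j=0}^{T+k+3}e^{-c_0j}n_R(j)=:\mc E_R.
\end{equation}
Note that $\mc E_R\ge1$ because $n_R(0)=1$.

\emph{Step 5: Application of the resolvent.}
By \eqref{eq:Gid} with $t=1$,
\[ v_s=\int_0^1[v_s-S(r)v_s]\,dr+G[v_s-S(1)v_s]. \]
We multiply by $1_{\{\tau\le T+k\}}$. This removes $a''$ from the integral, and by Lemma \ref{lem:causal} the contribution of $a''$ to the last term becomes $o(1)$. From \eqref{eq:a} and \eqref{eq:e} we infer
\begin{equation}\label{eq:v}
\|1_{\{\tau\le T+k\}}v\|_I\lesssim\mc E_R+o(1).
\end{equation}

\emph{Step 6: Return to $u$.}
Let $t\in[T-1,T]$. If $s:=t-\tau(x)\in I$, then $k+1\le\tau(x)\le T+k$ and $u(t,x)=v_s(x)$. For all other $x$ we have $\tau(e^{(t+hr)B}x)\notin[-1,\ell+\frac12]$ for $r\in[0,1]$. By \eqref{eq:off} and Lemma \ref{lem:tau}, the restriction of $u(t)$ to these $x$ is $o(1)$, uniformly in $t$. Consequently,
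\[ \|u(T)\|\lesssim\|u\|_{L^p((T-1,T)\times\R^d)}\le\|1_{\{\tau\le T+k\}}v\|_I+o(1). \]
We combine this with \eqref{eq:smooth}, \eqref{eq:v}, and Step 1, and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Suppose that $\omega_\infty>0$. Choose $0<\varepsilon<\min(c_0,\omega_\infty)$ and apply Proposition \ref{prop:rec} with $\delta=e^{-\varepsilon T}$. Since $n(j)=e^{(\omega_\infty+o(1))j}$ as $j\to\infty$, the limit $T\to\infty$ gives
\[ \omega_\infty\le\max\big(\omega_\infty-\tfrac\varepsilon4,\ \omega_\infty-c_0+\varepsilon,\ \varepsilon\big)<\omega_\infty, \]
a contradiction.
\end{proof}

\section{Non-convergent drifts}
\noindent In this section $p=2$, and we prove Theorem \ref{thm:drift}. If $B$ is not convergent, at least one of the following holds.
\begin{enumerate}
\item Rotation case: $B$ has an eigenvalue $\I\theta$ with $\theta>0$.
\item Shear case: $\ker B^2\ne\ker B$.
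\item Saddle case: $B$ has eigenvalues in both open half-planes.
\end{enumerate}

\subsection{Setup}
Recall that $\mu\in\sigma(S(t))$ if there are $\lambda_n$ with $e^{t\lambda_n}=\mu$ and $u_n\in\mc D(L)$ with $\|u_n\|\gtrsim1$ and $(\lambda_n-L)u_n\to0$.

Next, suppose that $u\in H^1$ solves $(\lambda-\mc L_W)u=f$ with a locally bounded $W$, and let $\psi\in C_c^\infty$ be real. Testing with $\psi^2u$ gives
\begin{equation}\label{eq:loc}
|\lambda|\|\psi u\|^2\le C_\psi\big(\|u\|_{H^1}^2+\|f\|^2\big)+\|\psi^2W\|_{L^\infty}\|u\|^2.
\end{equation}

In the first two cases we select a $B$-invariant subspace $E$ and write
\[ x=(z,y)\in E\times E^\perp,\qquad Bx=(B_1z+B_{12}y,\,B_2y). \]
Let $A_0$ be the realization of $\Delta_y+B_2y\cdot\nabla_y$ on $L^2(E^\perp)$ and let $\chi$ be the indicator function of the unit ball in $E^\perp$. For real $\lambda_*>-\frac12\tr B_2$, the operator $\chi(\lambda_*-A_0)^{-1}\chi$ is compact, and its kernel is bounded below by a positive constant on the ball. Its spectral radius $1/\alpha$ is thus positive and, by the Krein-Rutman Theorem, an eigenvalue. In other words,
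\begin{equation}\label{eq:alpha}
\lambda_*\text{ is an eigenvalue of }A_0+\alpha\chi\text{ for some }\alpha>0.
\end{equation}
If $E^\perp=\{0\}$, we read $L^2(E^\perp)=\C$, $A_0=0$, and $\chi=1$.

\subsection{The rotation case}

\begin{proposition}
If $\I\theta\in\sigma(B)$ with $\theta>0$, there is a bounded real $V$ such that the equality in \eqref{eq:smt} fails whenever $t\theta/2\pi$ is irrational.
\end{proposition}

\begin{proof}
Let $E$ be the plane spanned by the real and imaginary parts of an eigenvector, and let $T=2\pi/\theta$. Take $V=\alpha\chi(y)$ from \eqref{eq:alpha}, set $A=A_0+\alpha\chi$, and let $e^{aT}$ be the spectral radius of $U:=e^{TA}$. Then $e^{aT}>\|e^{TA_0}\|$. By Duhamel's formula and \eqref{eq:cpt}, $U-e^{TA_0}$ is compact. So $U$ has only finitely many spectral values of modulus $e^{aT}$, and they are eigenvalues. By (S1), $A$ has an eigenvalue $\lambda_1$ with $\Re\lambda_1=a$.

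For $j\in\Z$ choose $0\ne\psi\in C_c^\infty(E)$ with $B_1z\cdot\nabla\psi=\I j\theta\psi$. If $\varphi\in C_c^\infty(E^\perp)$ is normalized and $u=\psi(z/R)\varphi(y)$, then
\[ \|(L-\lambda_1-\I j\theta)u\|/\|u\|\to\|(A-\lambda_1)\varphi\|\qquad(R\to\infty). \]
As $C_c^\infty$ is a core for $A$, we get $\lambda_1+\I\theta\Z\subset\sigma(L)$. For irrational $t\theta/2\pi$, the closed set $\sigma(S(t))$ therefore contains the circle of radius $e^{at}$. It remains to show that $\sigma(L)\cap\{\Re z=a\}$ is countable. For this it suffices to prove that every $\mu\in\sigma(S(T))$ with $|\mu|=e^{aT}$ is an eigenvalue of $U$.

Let $Y$ be the diffusion process with generator $A_0$ and put $\Xi=\int_0^Te^{(T-r)B_1}B_{12}Y_r\,dr$. Since $e^{TB_1}=I$, the Feynman-Kac formula shows that the Fourier transform in $z$ turns $S(T)$ into the direct integral of the operators
\[ U_\eta f(y)=e^{-Q(\eta)}\,\mathbb E_y\Big[e^{\I\eta\cdot\Xi}\,e^{\alpha\int_0^T\chi(Y_r)dr}f(Y_T)\Big],\qquad\eta\in E, \]
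where $Q(\eta)=\int_0^T|e^{rB_1^T}\eta|^2dr\simeq|\eta|^2$. Thus $U_0=U$ and
\begin{equation}\label{eq:Ueta}
|U_\eta f|\le e^{-Q(\eta)}U|f|,\qquad|(U_\eta-U)f(y)|\lesssim|\eta|\langle y\rangle\|f\|,
\end{equation}
the second bound by Cauchy-Schwarz.

By the first bound, $S(T)$ has spectral radius at most $e^{aT}$. So $\mu$ is a boundary point of its spectrum and hence an approximate eigenvalue. There are thus $\eta_n$ and unit vectors $f_n$ with $(U_{\eta_n}-\mu)f_n\to0$. For each $j\in\N$ we get $|\mu|^j\le\liminf_ne^{-jQ(\eta_n)}\|U^j\|$, which forces $\eta_n\to0$. We may assume $f_n\rightharpoonup f$. By \eqref{eq:Ueta} and \eqref{eq:cpt}, $\mu f_n\to Uf$ in $L^2_{\mathrm{loc}}$, so $Uf=\mu f$. If $f=0$, then $|f_n|\rightharpoonup0$ and
\[ e^{aT}\le\limsup_n\big\|U|f_n|\big\|\le\|e^{TA_0}\|, \]
which is false. Hence $\mu$ is an eigenvalue of $U$.
\end{proof}

\subsection{The shear case}

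\begin{proposition}
If $\ker B^2\ne\ker B$, there are a bounded real $V$ and a vertical strip $\Sigma$ of positive width such that $\sigma(L)\cap\Sigma$ has planar measure zero, while $e^{t\Sigma}\subset\sigma(S(t))$ for all $t>0$.
\end{proposition}

\begin{proof}
Choose a unit vector $e$ and $e'\perp e$ with $Be=0$ and $Be'=e$, and let $E=\R e$. Then $B_1=0$, $B_2e'=0$, and $B_{12}y=\ell(y)e$ for a linear form $\ell$ with $\ell(e')=1$. The Fourier transform in $z$ decomposes $L_0$ into the operators
\[ A_\eta=\Delta_y+B_2y\cdot\nabla_y+\I\eta\ell(y)-\eta^2,\qquad\eta\in\R, \]
realized as in Lemma \ref{lem:gen}. Put $R_\eta(\lambda)=(\lambda-A_\eta)^{-1}$. Translation by $re'$ conjugates $R_\eta(\lambda)$ to $R_\eta(\lambda-\I\eta r)$.

\emph{Step 1: One well.}
There is a $\lambda_0\ge1$ such that, uniformly for $\Re\lambda\ge\lambda_0$ and $\eta,r\in\R$,
\begin{equation}\label{eq:Reta}
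\begin{gathered}
\|R_\eta(\lambda)\|\le(1+\eta^2)^{-1},\qquad\|R_\eta(\lambda)\|_{L^2\to H^1}\lesssim1,\\
\|\langle y-re'\rangle^2R_\eta(\lambda)\langle y-re'\rangle^{-2}\|\lesssim1,\qquad\|\chi R_\eta(\lambda)\|\lesssim|\lambda|^{-\frac12}.
\end{gathered}
\end{equation}
The first two bounds follow from the energy identity, the third from \eqref{eq:K1}, and the fourth from \eqref{eq:loc} with $\lambda+\eta^2$ in place of $\lambda$. The adjoints obey the same bounds. For compactly supported $f$,
\begin{equation}\label{eq:resid}
(R_\eta-R_{\eta'})f=(\eta-\eta')R_\eta[\I\ell-\eta-\eta']R_{\eta'}f.
\end{equation}
Hence $k(\lambda,\eta):=\alpha\chi R_\eta(\lambda)\chi$ is compact, holomorphic in $\lambda$, and locally Lipschitz in $\eta$ uniformly in $\lambda$, and it tends to zero as $|\lambda|+|\eta|\to\infty$. Here we take $\alpha$ from \eqref{eq:alpha} with $\lambda_*=\lambda_0+1$. The operator $1-k(\lambda,\eta)$ is singular precisely if $\lambda$ is an eigenvalue of $A_\eta+\alpha\chi$.

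We claim that every $a\in(\lambda_0,\lambda_0+1)$ is the real part of an eigenvalue of some $A_\eta+\alpha\chi$. Otherwise $\|(1-k)^{-1}\|\le C$ on $\{\Re\lambda=a\}\times\R$. Let $\Omega$ be the set of $\eta$ for which $1-k(\cdot,\eta)$ is invertible throughout $\{\Re\lambda\ge a\}$. For $\eta\in\Omega$ the bound $C$ holds in this half-plane by the maximum principle. So $\Omega$ is open and closed. It contains all large $\eta$ but not $0$, a contradiction.

By the analytic Fredholm theorem, $1-k(\cdot,0)$ has finitely many singular points in $\{\Re\lambda\ge\lambda_0+\frac12\}$. Fix a closed vertical strip $\Sigma$ of positive width inside $\{\lambda_0+\frac12<\Re\lambda<\lambda_0+1\}$ that avoids them. Then $(1-k)^{-1}$ is bounded on $\Sigma\times[-\eta_0,\eta_0]$ for some $\eta_0>0$.

\emph{Step 2: The spectrum of $L$.}
Let $r_n=4^n$, $\chi_n=\chi(\cdot-r_ne')$, $X=\sum_{n\ge n_0}\chi_n$, and $V=\alpha X(y)$. Set $\mc K(\lambda,\eta)=\alpha XR_\eta(\lambda)X$. A point $\lambda\in\Sigma$ lies in $\rho(L)$ if $1-\alpha X(\lambda-L_0)^{-1}X$ is invertible, and thus if $1-\mc K(\lambda,\eta)$ is invertible uniformly in $\eta$.

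The diagonal blocks $\chi_n\mc K\chi_n$ are unitarily equivalent to $k(\lambda-\I\eta r_n,\eta)$. By \eqref{eq:Reta}, $\|\chi_m\mc K\chi_n\|\lesssim4^{-\max(m,n)}$ for $m\ne n$. If $n_0$ is large, $1-\mc K$ is therefore uniformly invertible on $\Sigma\times[-\eta_0,\eta_0]$. It is also uniformly invertible for large $|\eta|$.

For $\eta\ne0$ the diagonal blocks tend to zero, so $\mc K$ is compact. Moreover, $\mc K$ is locally Lipschitz in $\eta\ne0$, locally uniformly in $\lambda$. To see this we use \eqref{eq:resid}. Since $\ell(y)=r_n+\ell(y-r_ne')$, Eq.~\eqref{eq:Reta} gives
\begin{align*}
\|\chi_nR_\eta\ell R_{\eta'}\chi_n\|&\lesssim1+r_n|\lambda-\I\eta r_n|^{-\frac12}|\lambda-\I\eta'r_n|^{-\frac12},\\
\|\chi_mR_\eta\ell R_{\eta'}\chi_n\|&\lesssim\sup_y\frac{|y|}{\langle y-r_me'\rangle^2\langle y-r_ne'\rangle^2}\lesssim4^{-\max(m,n)}\quad(m\ne n).
\end{align*}
The first expression is bounded in $n$ and the second is summable.

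Near a point with $\eta\ne0$ write $\mc K=\mc K_0+\mc K_1$ with a fixed finite rank operator $\mc K_0$ and $\|\mc K_1\|\le\frac12$. The singular points of $1-\mc K$ are the zeros of
\[ D(\lambda,\eta)=\det\big(1-\mc K_0(1-\mc K_1)^{-1}\big). \]
This function and its $\lambda$-derivatives are holomorphic in $\lambda$ and locally Lipschitz in $\eta$. Since $\mc K\to0$ as $\Re\lambda\to\infty$, the analytic Fredholm theorem shows that no $D(\cdot,\eta)$ vanishes identically. So each zero of $D$ is a simple zero of $\partial_\lambda^jD(\cdot,\eta)$ for some $j\ge0$. Near such a point, any two zeros of $\partial_\lambda^jD$ satisfy $|\lambda-\lambda'|\lesssim|\eta-\eta'|$. Consequently, $\sigma(L)\cap\Sigma$ is covered by countably many Lipschitz images of subsets of $\R$ and has measure zero.

\emph{Step 3: The spectrum of $S(t)$.}
Let $\mu\in e^{t\Sigma}$ and $\varepsilon>0$. By Step 1 there are $\eta$, $\lambda$, and a normalized $\varphi\in C_c^\infty(E^\perp)$ with $|e^{t\lambda}|=|\mu|$ and $\|(A_\eta+\alpha\chi-\lambda)\varphi\|<\varepsilon$. Choose $\eta_n\to\eta$ such that $\lambda_n:=\lambda+\I\eta_nr_n$ satisfies $e^{t\lambda_n}=\mu$. Fix $0\ne\psi\in C_c^\infty(\R)$ and set
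\[ u=\psi(z/R)e^{\I\eta_nz}\varphi(y-r_ne'). \]
If first $n$ and then $R$ is large, we have $\|(L-\lambda_n)u\|\le2\varepsilon\|u\|$. Hence $\mu\in\sigma(S(t))$.
\end{proof}

\subsection{The saddle case}
Here the potential is a waveguide along a single orbit that comes from infinity and returns there.

\begin{proposition}
If $B$ has eigenvalues in both open half-planes, there are a bounded real $V$ and a nonempty open vertical strip $\Sigma$ such that $\sigma(L)\cap\Sigma$ is countable, while $e^{t\Sigma}\subset\sigma(S(t))$ for all $t>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: The waveguide.}
By shifting and rescaling a deep square well, we find a bounded real radial function $V_0$ on $\R^{d-1}$ with the following properties. It equals a constant $v_\infty\le0$ near infinity, $H:=\Delta+V_0$ has the simple eigenvalue $2$ with a radial eigenfunction, and the rest of $\sigma(H)$ lies in $(-\infty,0]$.

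Let $\delta>0$ be small. The constants $C$ in Steps 2--4 depend only on $d$ and $V_0$. Approximating the eigenfunction in $H^2$, we obtain a real radial $\varphi\in C_c^\infty(\R^{d-1})$ with
\[ \|\varphi\|=1,\quad\|\nabla\varphi\|\le C,\quad\|(H-2)\varphi\|\le\delta,\quad H\le2(\cdot|\varphi)\varphi+\delta. \]
Choose $b\ge1/\delta$ such that $\varphi$ and $V_0-v_\infty$ are supported in $\{|y|\le b\}$. A dilation of $\R^d$ conjugates $\varepsilon\mc L_V$ to an operator of the same form with drift matrix $\varepsilon B$. So we may assume $\|B\|\le\delta/b$.

Let $\Pi_\pm$ be the spectral projections of $B$ for $\{\pm\Re z>0\}$. Take $x_0=\Pi_+x_0+\Pi_-x_0$ with both parts nonzero and consider the orbit $x_\tau=e^{\tau B}x_0$, $\tau\in\R$. Its speed $\beta=|Bx_\tau|\simeq|x_\tau|$ is bounded below and tends to infinity as $|\tau|\to\infty$. Let $\gamma(s)$ be its parametrization by arc length, so that $ds=\beta\,d\tau$. From $B\gamma'=\beta'\gamma'+\beta\gamma''$ we get $|\beta'|\le\|B\|$ and $\beta|\gamma''|\le\|B\|$.

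On the range of $\Pi_++\Pi_-$ there is a quadratic Lyapunov function $Q$ with $\partial_\tau Q(x_\tau)\ge|x_\tau|^2$. Estimating $Q(x_{\tau'})-Q(x_\tau)$ from above and below, we find
\[ |x_{\tau'}-x_\tau|\gtrsim\min(1,|\tau'-\tau|)(|x_\tau|+|x_{\tau'}|)\gtrsim\min(1,|s'-s|). \]
As the curvature is bounded, the orbit has a tubular neighborhood of positive radius. After replacing $x_0$ by a large multiple, this radius exceeds $3b$ and $\beta\ge1/\delta$.

A parallel normal frame $e_j(s)$ gives coordinates $x=\gamma(s)+\sum_jy_je_j(s)$ for $|y|<3b$. The Euclidean metric becomes $m^2ds^2+dy^2$, where $m=1-\kappa(s)\cdot y$ and $|\kappa|=|\gamma''|$. In particular, $|m-1|\le3\delta/\beta$. We define $V=V_0(y)$ in the tube and $V=v_\infty$ elsewhere.

\emph{Step 2: Reduction to the orbit.}
Define $J:L^2(\R,ds)\to L^2(\R^d)$ by $Ja=a(s)\varphi(y)$. Since $\varphi$ is radial, $J$ is an isometry. We set $L^\flat:=L-2JJ^*$ and claim that
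\begin{equation}\label{eq:diss}
\Re(L^\flat u|u)=-\|\nabla u\|^2+((V-\tfrac12\tr B)u|u)-2\|J^*u\|^2\le C\delta\|u\|^2.
\end{equation}
Choose $\psi_1^2+\psi_2^2=1$ with $\psi_1=1$ on $\{|y|\le b\}$, $\psi_1$ supported in $\{|y|\le2b\}$, and $|\nabla\psi_j|\le C\delta$. By the IMS localization formula it suffices to treat $\psi_1u$ and $\psi_2u$. For $\psi_2u$ we use $v_\infty\le0$. For $u_1=\psi_1u$ we drop the $s$-derivative and use $|m-1|\le3\delta$, which gives the upper bound
\[ (1-3\delta)\int_\R\big[(Hu_1|u_1)_{L^2_y}-2|(u_1|\varphi)_{L^2_y}|^2\big]ds+C\delta\|u_1\|^2\le C\delta\|u_1\|^2. \]
This proves \eqref{eq:diss}.

Let $\Sigma:=\{|\Re\lambda-1|<\frac12\}$. For small $\delta$ and $\lambda\in\Sigma$, the resolvent $R^\flat(\lambda)=(\lambda-L^\flat)^{-1}$ exists and $\|R^\flat(\lambda)\|_{L^2\to H^1}\le C$. Moreover, $\lambda\in\rho(L)$ whenever
\[ F(\lambda):=1-2J^*R^\flat(\lambda)J \]
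is invertible.

\emph{Step 3: Comparison with transport.}
The unitary map $a\mapsto\beta^{1/2}a$ onto $L^2(\R,d\tau)$ carries $A:=\beta\partial_s+\frac12\beta'$ to $\partial_\tau$. We claim that
\begin{equation}\label{eq:comp}
|(L^\flat u|Ja)+(J^*u|Aa)|\le C\|u\|_{H^1}\big(\delta\|a\|+\|\beta^{-1}Aa\|\big)
\end{equation}
for $u\in\mc D(L)$ and $a\in\mc D(A)$. It suffices to consider test functions. Since $\|a'\|\le\|\beta^{-1}Aa\|+\delta\|a\|$, we may compute modulo errors of size $C\|u\|_{H^1}(\delta\|a\|+\|a'\|)$, which we indicate by $\equiv$. First,
\[ ((\Delta+V-2JJ^*)u|Ja)\equiv\iint u\,\overline a\,(H-2)\varphi\,ds\,dy\equiv0, \]
because the $s$-derivatives and the replacement of $m$ by $1$ produce only such errors. Second, on the support of $Ja$ we have $|Bx-\beta\gamma'|\le\delta$ and $\gamma'\cdot\nabla=m^{-1}\partial_s$. Hence
\[ (Bx\cdot\nabla u|Ja)\equiv-\iint u\varphi\,\overline{(\beta a)'}\,ds\,dy\equiv-(J^*u|Aa), \]
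where we used $|(\beta a)'-mAa|\le C\delta(|a|+|a'|)$. This proves \eqref{eq:comp}.

Let $F_0(\lambda):=1-2(\lambda-A)^{-1}$. With $u=R^\flat(\lambda)Jf$ and $a=(\overline\lambda+A)^{-1}g$, Eq.~\eqref{eq:comp} becomes
\begin{equation}\label{eq:FF0}
|((F(\lambda)-F_0(\lambda))f|g)|\le C\|f\|\big(\delta\|g\|+\|\beta^{-1}A(\overline\lambda+A)^{-1}g\|\big).
\end{equation}
In particular, $\|F(1)-F_0(1)\|\le C\delta$. For general $\lambda\in\Sigma$, the operator $A(\overline\lambda+A)^{-1}$ is a convolution in $\tau$ with a finite measure. Since $\beta\to\infty$, Eq.~\eqref{eq:FF0} gives $\|1_{\{|\tau|>T\}}(F(\lambda)-F_0(\lambda))\|\le C\delta$ for large $T$, depending on $\lambda$. The complementary part is compact by Rellich's theorem. Thus the essential norm of $F(\lambda)-F_0(\lambda)$ is at most $C\delta$ for all $\lambda\in\Sigma$.

\emph{Step 4: Two indices.}
We fix $\delta$ so small that $C\delta<\frac13$. In the variable $\tau$, the operator $F_0(\lambda)$ is the Fourier multiplier $(\lambda-2-\I\xi)/(\lambda-\I\xi)$, so $\|F_0(\lambda)^{-1}\|\le3$ on $\Sigma$. Hence $F(\lambda)$ is Fredholm of index zero on $\Sigma$ and invertible at $\lambda=1$. By the analytic Fredholm theorem, $\sigma(L)\cap\Sigma$ is countable.

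Let $P_\pm=1_{\{\pm\tau>0\}}$. From
\[ (\lambda-\partial_\tau)^{-1}f(\tau)=\int_\tau^\infty e^{\lambda(\tau-\tau')}f(\tau')\,d\tau' \]
we see that $P_+F_0P_-=0$. On the range of $P_+$, the operator $P_+F_0P_+$ therefore has the right inverse $P_+F_0^{-1}P_+$, of norm at most $3$. Its kernel is spanned by $e^{(\lambda-2)\tau}$, so its index is $1$. By Step 3, $P_+F(\lambda)P_+$ has index $1$ as well, and thus a nontrivial kernel, for every $\lambda\in\Sigma$.

\emph{Step 5: The spectrum of $S(t)$.}
Let $\lambda\in\Sigma$ and $\lambda_n=\lambda+2\pi\I n/t$. Choose unit vectors $f_n=P_+f_n$ with $P_+F(\lambda_n)f_n=0$ and set $u_n=R^\flat(\lambda_n)Jf_n$. Then $2P_+J^*u_n=f_n$, so that
\[ \|u_n\|\ge\tfrac12,\qquad(\lambda_n-L)u_n=-2JP_-J^*u_n. \]
It remains to show that $P_-J^*u_n\to0$. The sequence $u_n$ is bounded in $H^1$, and by \eqref{eq:loc} it tends to zero in $L^2_{\mathrm{loc}}$.

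For $\phi(x)=\log\langle\Pi_-x\rangle-\log\langle\Pi_+x\rangle$, the functions $\nabla\phi$, $\Delta\phi$, and $Bx\cdot\nabla\phi$ are bounded. In the tube, $\phi\to\mp\infty$ as $\tau\to\pm\infty$. Let $\psi$ be smooth with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$, and put $\psi_N=\psi(\phi/N)$. For large $N$ we have $\psi_NJf_n=0$ for all $n$, and hence
\[ \psi_Nu_n=R^\flat(\lambda_n)[\psi_N,L^\flat]u_n. \]
The commutator is $O(N^{-1})$ as a map from $H^1$ to $L^2$. For the term $JJ^*$ this holds because it acts separately on each cross-section of the tube, where $\psi_N$ oscillates by $O(N^{-1})$. On the half-tube $\{\tau<0\}$, the function $1-\psi_N$ has bounded support. Therefore $\limsup_n\|P_-J^*u_n\|=O(N^{-1})$ for all large $N$, and $e^{t\lambda}\in\sigma(S(t))$ follows.
\end{proof}

The three propositions, together with Theorem \ref{thm:main}, prove Theorem \ref{thm:drift}.

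\appendix

\section{An abstract spectral mapping lemma}
\noindent Results of the following type are due to \cite{Bla,NP}. We include a proof of the version we need.

\begin{lemma}\label{lem:abstract}
Let $T$ be a strongly continuous semigroup on a Banach space with generator $A$. Let $\gamma\in\R$ and suppose that
\[ \limsup_{h\to0+}\|T(t+h)-T(t)\|=o(e^{\gamma t})\qquad(t\to\infty). \]
Then $\sigma(A)\cap\{\Re z\ge\gamma\}$ is bounded, and for $t>0$ every $\mu\in\sigma(T(t))$ with $|\mu|\ge e^{\gamma t}$ lies in $e^{t\sigma(A)}$.
\end{lemma}

\begin{proof}
Fix $t_0,h_0>0$ with $\|T(t_0+h)-T(t_0)\|<e^{\gamma t_0}$ for $0\le h\le h_0$. Suppose that $\lambda$ is an approximate eigenvalue of $A$ with $\Re\lambda\ge\gamma$ and $h:=\pi/|\Im\lambda|\le h_0$. Then $T(t_0+h)-T(t_0)$ has the approximate eigenvalue $e^{\lambda t_0}(e^{\lambda h}-1)$, whose modulus exceeds $e^{\gamma t_0}$. This is impossible. So the two connected sets $\{\Re z\ge\gamma,\ \pm\Im z\ge\pi/h_0\}$ contain no boundary point of $\sigma(A)$. They meet $\rho(A)$ and therefore lie in $\rho(A)$, which gives the first claim.

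For the second claim we rescale so that $\mu=1$ and $\gamma\le0$. By (S1) we may assume that there are unit vectors $f_n$ with $T(t)f_n-f_n\to0$. Choose $j\in\N$ and $0<h_1\le t$ with $\|T(jt+h)-T(jt)\|\le\frac12$ for $0\le h\le h_1$. Since $T(jt)f_n-f_n\to0$,
\[ \limsup_{n\to\infty}\Big\|f_n-\frac1{h_1}\int_0^{h_1}T(s)f_n\,ds\Big\|\le\frac12. \]
Suppose that $\lambda_m=2\pi\I m/t$ lies in $\rho(A)$ for all $m\in\Z$. Then
\[ \int_0^te^{-\lambda_ms}T(s)f_n\,ds=(\lambda_m-A)^{-1}(f_n-T(t)f_n)\to0\qquad(n\to\infty). \]
Trigonometric polynomials are dense in $L^1(0,t)$, so $\int_0^{h_1}T(s)f_n\,ds\to0$. This is a contradiction.
\end{proof}

\section{On potentials of superlinear growth}

\subsection{Proof of Theorem \ref{thm:growth}}
For $n\ge4$ choose $R_n\ge1$ with $R_{n+1}>8^{n+1}R_n$ and $\omega_n:=\Theta(R_n)\ge16^nR_n$. Let $A_n=\{2^nR_n\le|x|\le4^nR_n\}$. We take a smooth radial $V$ with the following properties.
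\begin{itemize}
\item We have $0\le\Im V\le\omega_n$ on $\{R_n\le|x|\le8^{n+1}R_n\}$ and $\Im V=\omega_n$ on $\{2R_n\le|x|\le8^nR_n\}$. Outside the former annuli, $\Im V=0$.
\item We have $0\le\Re V\le1$ and $\Re V=1$ on $\{2^{n+1}R_n\le|x|\le4^{n-1}R_n\}$. Outside the annuli $A_n$, $\Re V=0$.
\end{itemize}

Lemma \ref{lem:gen} gives $\|S(t)\|\le e^{(1+2d/p)t}$. Fix $t$ and $0\ne f\in C_c^\infty(\R^d\setminus\{0\})$, and set
\[ u_n(s,x)=e^{(1+\I\omega_n)s}f\big(e^{-2s}x/(3^nR_n)\big),\qquad0\le s\le t. \]
For large $n$ we have $V=1+\I\omega_n$ on the support of $u_n$. Hence $(\partial_s-L)u_n=-\Delta u_n$, and this has norm $o(\|u_n(0)\|)$. Duhamel's formula yields $\|S(t)\|=e^{(1+2d/p)t}$.

Let $L'$ be the operator with potential $\I\Im V$, so that $L=L'+\Re V$ and $\{\Re z>2d/p\}\subset\rho(L')$. We claim that $(\lambda-L')^{-1}\Re V$ is compact for $\Re\lambda>2d/p$. By the resolvent identity we may take $\lambda$ real. Each $(\lambda-L')^{-1}1_{A_n}$ is compact, as it is the norm limit of $(\lambda-L')^{-1}e^{tL'}1_{A_n}$ for $t\to0$ and \eqref{eq:cpt} applies. It therefore suffices to prove
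\begin{equation}\label{eq:An}
\|(\lambda-L')^{-1}1_{A_n}\|\lesssim2^{-n}.
\end{equation}

Let $f$ be supported in $A_n$ with $\|f\|=1$. Set $G_n=(\lambda-\I\omega_n-L_0)^{-1}$ and $v=G_nf$, and let $\tilde f$ be a mollification of $f$ at scale $2^{-n}$. We write $G_n$ as the Laplace transform of $S_0$ and use $\|\nabla g_t\|_{L^1}\lesssim1+t^{-1/2}$ to obtain
\[ \|G_n\|\lesssim1,\qquad\|\nabla v\|\lesssim1,\qquad\|G_n(f-\tilde f)\|\lesssim2^{-n}. \]
Furthermore, $\|L_0\tilde f\|\lesssim8^nR_n$ and $G_n\tilde f=(\lambda-\I\omega_n)^{-1}(\tilde f+G_nL_0\tilde f)$. Hence $\|v\|\lesssim2^{-n}$.

Let $\psi_n$ be a cutoff with $\psi_n=1$ on $A_n$, support in $\{2^{n-1}R_n\le|x|\le2\cdot4^nR_n\}$, and $|\nabla^j\psi_n|\lesssim|x|^{-j}$ for $j\le2$. Since $C_c^\infty$ is a core for $L_0$, we have $\psi_nv\in\mc D(L')$ and
\[ (\lambda-L')(\psi_nv)=f-2\nabla\psi_n\cdot\nabla v-(\mc L_0\psi_n)v. \]
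The last two terms and $\psi_nv$ have norm $O(2^{-n})$, which proves \eqref{eq:An}.

By the Fredholm alternative, every $\lambda\in\sigma(L)$ with $\Re\lambda>2d/p$ is an eigenvalue. By \eqref{eq:K1}, a corresponding eigenfunction $u$ is bounded and satisfies
\[ e^{t\Re\lambda}|u|\le e^tS_0(t)|u|\le e^t\|u\|_{L^\infty}. \]
Thus $\Re\lambda\le1$, and the proof is complete.\qed

\end{document}
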